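\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\la}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\caE}{\mathcal E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Gaussian concentration, pressure\\ and relaxation to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a Gibbs measure satisfies the Gaussian concentration bound, and what this bound implies by itself about the Glauber dynamics. For ferromagnetic interactions in any dimension, we bound the exponential moments of all Lipschitz functions by second differences of the pressure. This characterizes Gaussian concentration and shows that it holds for almost every external field. For finite-range ferromagnets in the plane, we prove that Gaussian concentration is equivalent to exponential relaxation in the supremum norm and to the log-Sobolev inequality. The fields at which these properties fail form a closed set of measure zero. Without assuming ferromagnetism, we show that Gaussian concentration implies uniqueness and superpolynomial decay of correlations in the plane, and the Poincar\'e inequality for one-dimensional interactions with square-summable tails.
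\end{abstract}

\section{Introduction}

Chazottes, Collet and Redig \cite{ccr} derive relaxation estimates for interacting particle systems from two hypotheses. The first is a Gaussian concentration bound for the measure. The second is a coupling under which a single discrepancy fades away. For Glauber dynamics they verify both in the Dobrushin uniqueness regime. This leaves two questions: which Gibbs measures satisfy the first hypothesis, and is the second one needed at all?

The known sufficient conditions for Gaussian concentration include Dobrushin's condition \cite{kul}, summability of a coupling matrix \cite{cckr}, and the log-Sobolev inequality, which follows from strong mixing \cite{sz,mo2}. In the converse direction, Gaussian concentration excludes the coexistence of translation-invariant Gibbs measures \cite{cmru,cr}. That argument works with entropy per site and gives no rate of mixing.

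For ferromagnets, exponential relaxation is equivalent to weak mixing \cite{mo1}, and in the plane weak mixing implies the log-Sobolev inequality \cite{mos}. These theorems start from an exponential estimate. For the Ising model with pair interactions, finite susceptibility provides such an estimate, through Simon's inequality \cite{simon}; see also \cite{bd} for the log-Sobolev inequality. These arguments rest on special correlation inequalities, which are not available for a general many-body ferromagnet.

In this paper we answer the first question for all ferromagnets, and the second for planar finite-range ferromagnets. We use only the FKG inequality, the Markov property, and the fact that changing one spin costs bounded energy. In the plane, Gaussian concentration limits the mean number of discrepancies on a large square contour to a constant, whatever the size of the contour. A bounded number of discrepancies can be removed with probability bounded below. Since there are many contours on which to try, concentration itself produces a successful coupling.

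The results are as follows. Write $P(h)$ for the pressure in the field $h$, and $Q(s)=P(h+s)+P(h-s)-2P(h)$.
\begin{enumerate}
\item For a ferromagnet in any dimension, the maximal Gibbs measure satisfies
\[
\log\mu\big(e^{f-\mu(f)}\big)\le\frac12\sum_xQ(2\delta_xf),
\]
where $\delta_xf$ is the variation of $f$ at $x$. Gaussian concentration holds if and only if $Q(s)=O(s^2)$, hence for almost every $h$ (Section \ref{sec:pressure}).
\item For any finite-range interaction on $\Z^2$, Gaussian concentration implies that the Gibbs measure is unique and that correlations decay faster than every power (Theorem \ref{thm:plane}).
\item For a finite-range ferromagnet on $\Z^2$, the bound $Q(s)=O(s^2)$, Gaussian concentration, weak mixing, exponential relaxation and the log-Sobolev inequality are equivalent. They hold on an open set of fields of full measure. This is the main result (Theorem \ref{thm:main}).
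\item For any interaction on $\Z$ with square-summable tails, Gaussian concentration implies the Poincar\'e inequality. This covers the long-range Ising chain with exponent $\kappa>3/2$ in a non-zero field, at every temperature. The coupling proof of \cite{ccr} requires $\kappa>4$ (Section \ref{sec:line}).
\item In every dimension, a finite-range ferromagnet relaxes exponentially fast up to an arbitrarily small change of the field (Section \ref{sec:high}).
\end{enumerate}
We do not reach exponential decay for non-ferromagnetic planar interactions. Nor do we decide whether the equivalence in item 3 holds for $d\ge3$.

\section{Notations, definitions}

\subsection{Configurations and functions}

The configuration space is $\Omega=\{0,1\}^{\Zd}$, with the coordinatewise order and extreme elements $\mathbf 0$ and $\mathbf 1$. Flipping $\si$ at $x$ gives $\si^x$. We write $M_\la=\sum_{x\in\la}\si_x$ and
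\[
\nabla_xf(\si)=f(\si^x)-f(\si),\qquad \delta_xf=\|\nabla_xf\|_\infty,\qquad
\|\delta f\|_p=\Big(\sum_x(\delta_xf)^p\Big)^{1/p}.
\]
A function is local if it depends on finitely many spins, and $1$-Lipschitz if $\delta_xf\le1$ for all $x$. Distances in $\Zd$ are taken in the maximum norm. The constants $C,\gamma>0$ may change from line to line.

\subsection{Gibbs measures}

An interaction is a translation-invariant family $(U_A)$, indexed by the finite subsets of $\Zd$, such that $U_A$ depends only on the spins in $A$ and $\|U\|=\sum_{A\ni0}\|U_A\|_\infty<\infty$. It has range $R\ge1$ if $U_A=0$ whenever $\diam A>R$. In the field $h\in\R$, the Hamiltonian in a finite set $\la$ with boundary condition $\zeta$ is
\[
H^\zeta_\la(\si)=\sum_{A\cap\la\ne\emptyset}U_A(\si_\la\zeta_{\la^c})-hM_\la(\si).
\]
Let $Z_\la^\zeta$ be the partition function and $\mu_\la^\zeta$ the finite-volume Gibbs measure. A Gibbs measure has the $\mu_\la^\zeta$ as its conditional distributions \cite{geo}.

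Put $K=4\|U\|+1$. If $\zeta$ and $\zeta'$ differ at $N$ sites, then
\begin{equation}\label{energy}
\|H_\la^\zeta-H_\la^{\zeta'}\|_\infty\le \frac{KN}2,\qquad
e^{-KN}\le\frac{\mu_\la^\zeta(\si_\la)}{\mu_\la^{\zeta'}(\si_\la)}\le e^{KN}.
\end{equation}
For an interaction of range $R$, only the sites within distance $R$ of $\la$ are counted.

The pressure $P(h)=\lim|\la|^{-1}\log Z_\la^\zeta$ exists along cubes, uniformly in $\zeta$. It is convex, with slopes in $[0,1]$. By uniformity, every Gibbs measure $\mu$ in the field $h$ satisfies
\begin{equation}\label{laplace}
\lim_{\la}\frac1{|\la|}\log\mu\big(e^{sM_\la}\big)=P(h+s)-P(h).
\end{equation}
We set
\[
Q(s)=P(h+s)+P(h-s)-2P(h),\qquad \chi(h)=\sup_{s>0}\frac{Q(s)}{s^2}.
\]
Since $Q(s)\le s$ for $s>0$, the finiteness of $\chi(h)$ depends only on the behavior of $P$ near $h$. It is a thermodynamic form of finite susceptibility.

\begin{definition}
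The interaction is \emph{ferromagnetic} if, for all $\la,\zeta,\si,\eta$,
\[
H_\la^\zeta(\si\vee\eta)+H_\la^\zeta(\si\wedge\eta)\le H_\la^\zeta(\si)+H_\la^\zeta(\eta).
\]
\end{definition}

For a ferromagnet, $\mu_\la^\zeta$ is stochastically increasing in $\zeta$ and in $h$. There are maximal and minimal Gibbs measures $\mu_h^+$ and $\mu_h^-$, both translation invariant. A measure is \emph{associated} if increasing functions are non-negatively correlated. By the FKG inequality, $\mu_h^\pm$ are associated, and they remain so when tilted by $\exp(\sum_xa_x\si_x)$ for any finitely supported real $a$.

\subsection{Dynamics}

In the heat-bath Glauber dynamics, each spin is resampled at rate one from its conditional distribution. Its semigroup is denoted by $S_t$, or by $S_t^h$ when the field matters. For a ferromagnet, using the same clocks and the same uniform variables gives a coupling that is monotone in the initial configuration and in the field \cite{ligg}.

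\subsection{Coupling and entropy}

For probability measures $\nu,\mu$ and a finite set $A$, let $\|\nu-\mu\|_A\in[0,1]$ be the total variation distance of their marginals on $A$, and $H_A(\nu|\mu)$ the relative entropy of these marginals. Let $W_A(\nu,\mu)$ be the least expected number of discrepancies in $A$ over all couplings. By duality, it is the maximum of $\nu(f)-\mu(f)$ over $1$-Lipschitz functions of the spins in $A$.

In particular, $W_A$ depends only on the signed measure $\nu-\mu$. We may therefore put the common part of the marginals on the diagonal and couple the remainders optimally. This gives a \emph{single} coupling whose number $D$ of discrepancies satisfies
\begin{equation}\label{both}
\E D=W_A(\nu,\mu),\qquad \mathbb P(D>0)=\|\nu-\mu\|_A.
\end{equation}

\subsection{Inequalities}

\begin{definition}
Put $\caE(f,f)=\sum_x\mu((\nabla_xf)^2)$. The measure $\mu$ satisfies
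\begin{itemize}
\item[a)] the \emph{Gaussian exponential-moment bound}, GEMB$(c)$, if $\mu(e^{f-\mu(f)})\le e^{c\|\delta f\|_2^2}$ for all local $f$;
\item[b)] the \emph{Poincar\'e inequality} if $\var_\mu(f)\le C\caE(f,f)$ for all local $f$;
\item[c)] the \emph{log-Sobolev inequality} if $\ent_\mu(f^2)\le C\caE(f,f)$ for all local $f$.
\end{itemize}
\end{definition}

Expanding GEMB$(c)$ to second order gives $\var_\mu(f)\le2c\|\delta f\|_2^2$. For a Gibbs measure, c) implies a) by Herbst's argument. Indeed, $\mu(e^{f(\si^x)})\le e^{K+|h|}\mu(e^f)$, so
\[
\caE(e^{\lambda f/2},e^{\lambda f/2})\le C\lambda^2\|\delta f\|_2^2\,\mu(e^{\lambda f}).
\]
Then c) bounds the derivative of $\lambda^{-1}\log\mu(e^{\lambda f})$ by $C\|\delta f\|_2^2$, and we integrate over $(0,1)$.

\section{Concentration and pressure for ferromagnets}\label{sec:pressure}

\subsection{The pressure bound}

\begin{theorem}\label{thm:pressure}
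Let $U$ be ferromagnetic and let $\mu=\mu_h^+$ or $\mu=\mu_h^-$. For every local $f$,
\begin{equation}\label{pressurebound}
\log\mu\big(e^{f-\mu(f)}\big)\le\frac12\sum_xQ(2\delta_xf).
\end{equation}
\end{theorem}

We reduce the problem first to linear functions, and then to linear functions with constant coefficients. Write $\bar f=f-\mu(f)$. For variances, the first step is the familiar comparison for associated variables; see Newman \cite{newman}.

\begin{lemma}\label{lem:convex}
Let $\mu$ be associated, let $a\ge0$ be finitely supported, and put $\ell=\sum_xa_x\si_x$. If $g$ is local and increasing with $\delta_xg\le a_x$ for all $x$, then $\mu(\Phi(\bar g))\le\mu(\Phi(\bar\ell))$ for every differentiable convex $\Phi$.
\end{lemma}

\begin{proof}
Both $\ell-g$ and $\Phi'(\bar g)$ are increasing. By convexity and association,
\[
\mu(\Phi(\bar\ell))-\mu(\Phi(\bar g))\ge\mu\big(\Phi'(\bar g)(\bar\ell-\bar g)\big)
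=\cov_\mu\big(\Phi'(\bar g),\ell-g\big)\ge0.\qedhere
\]
\end{proof}

The second step has the form of a chessboard estimate \cite{fs}. In place of reflection positivity, we use a rearrangement inequality that goes back to Lorentz \cite{lorentz}.

\begin{lemma}\label{lem:sort}
Let $\mu$ be as in Theorem \ref{thm:pressure}, and $F(a)=\log\mu(\exp\sum_xa_x\si_x)$. For every finitely supported real $a$,
\[
F(a)\le\sum_x\big(P(h+a_x)-P(h)\big).
\]
\end{lemma}

\begin{proof}
The function $F$ is translation invariant, $F(0)=0$, and $|F(a)-F(b)|\le\|a-b\|_1$. Its mixed second derivatives are covariances in a tilted measure, and so are non-negative. Consequently
\begin{equation}\label{super}
F(a)+F(b)\le F(a\vee b)+F(a\wedge b).
\end{equation}

Let $V$ be the support of $a$, and $\la$ a cube with $n>2|V|$ sites. Consider the $n$ translates $a(\cdot-z)$, $z\in\la$. Sort their values at each site, obtaining vectors $b^1\ge\dots\ge b^n$. This can be done by finitely many operations $(u,v)\mapsto(u\vee v,u\wedge v)$. Hence \eqref{super} gives
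\[
nF(a)\le\sum_{k=1}^nF(b^k).
\]

At each site at most $|V|$ of the values are non-zero, so at most $2|V|$ of the vectors $b^k$ are non-zero. Let $s_1\ge\dots\ge s_n$ list the numbers $a_x$, $x\in V$, together with $n-|V|$ zeros. If $y-V\subset\la$, then $b^k_y=s_k$. If $y\notin\la+V$, then $b^k_y=0$. Thus $b^k$ and $s_k1_\la$ differ only within a bounded distance of the boundary of $\la$. It follows that
\[
nF(a)\le\sum_{x\in V}F(a_x1_\la)+o(n).
\]
Divide by $n$ and use \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pressure}]
Put $a=\delta f$, $\ell=\sum_xa_x\si_x$ and $g_\pm=\ell\pm f$. The functions $g_\pm$ are increasing, with $\delta_xg_\pm\le2a_x$, and $\bar f=(\bar g_+-\bar g_-)/2$. The Cauchy--Schwarz inequality and Lemma \ref{lem:convex} give
\[
\mu(e^{\bar f})^2\le\mu(e^{\bar g_+})\,\mu(e^{-\bar g_-})
\le\mu(e^{2\bar\ell})\,\mu(e^{-2\bar\ell})=e^{F(2a)+F(-2a)}.
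\]
By Lemma \ref{lem:sort}, the last exponent is at most $\sum_xQ(2a_x)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $U$ be ferromagnetic.
\begin{itemize}
\item[a)] If $\chi(h)<\infty$, then $\mu_h^\pm$ satisfy GEMB$(2\chi(h))$.
\item[b)] If some Gibbs measure in the field $h$ satisfies GEMB$(c)$, then $\chi(h)\le2c$.
\item[c)] The set $\{h:\chi(h)>\lambda\}$ has Lebesgue measure at most $6/\lambda$. In particular, the GEMB holds for almost every $h$.
\end{itemize}
\end{corollary}

\begin{proof}
Part a) is immediate from \eqref{pressurebound}. For b), the GEMB gives $\mu(e^{sM_\la})\mu(e^{-sM_\la})\le e^{2cs^2|\la|}$, and we apply \eqref{laplace}. For c), let $m$ be the second derivative of $P$, a positive measure of mass at most one. Then $Q(s)\le s\,m([h-s,h+s])$. So $\chi$ is at most twice the Hardy--Littlewood maximal function of $m$, and the weak-type inequality applies.
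\end{proof}

\subsection{Examples}

\subsubsection{The critical Ising model}

For the nearest-neighbor Ising model on $\Z^2$ at the critical temperature, the magnetization in a small field $s>0$ is of order $s^{1/15}$ \cite{cgn}. At $h=0$, therefore, $Q(s)\le C|s|^{16/15}$. Theorem \ref{thm:pressure} and the exponential Chebyshev inequality give, for every non-constant local $f$ and $u\ge0$,
\[
\mu\big(f-\mu(f)\ge u\big)\le\exp\Big(-\gamma\,\frac{u^{16}}{\|\delta f\|_{16/15}^{16}}\Big).
\]

\subsubsection{The random-cluster model}

Consider the wired random-cluster measure on $\Zd$ with $q\ge1$, and put $h=\log(p/(1-p))$. Its linear tilts are associated, and \eqref{laplace} holds for the pressure per edge \cite{grimmett}. In Lemma \ref{lem:sort}, use translations composed with cyclic permutations of the coordinates; these act simply transitively on edges. The proofs are otherwise unchanged. Hence, for every $d$ and every $q\ge1$, the random-cluster measure satisfies the GEMB for almost every $p$, including in the supercritical phase.

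\section{Gaussian concentration and coupling in the plane}

In this section $d=2$ and $U$ has range $R$. For $j\ge0$, define the squares and shells
\[
B_j=[-jR,jR]^2\cap\Z^2,\qquad A_j=B_{j+1}\setminus B_j.
\]
Then $|A_j|\le8R^2(j+1)$, and $\mu_{B_j}^\zeta$ depends on $\zeta$ only through $A_j$. For $n\le N$, put
\[
\theta(n,N)=\sup_{\zeta,\zeta'}\big\|\mu_{B_N}^\zeta-\mu_{B_N}^{\zeta'}\big\|_{B_n}.
\]
This increases with $n$ and decreases with $N$. Coupling maximally on $B_{j+1}$, and then using the Markov property, gives
\begin{equation}\label{submult}
\theta(n,N)\le\theta(n,j)\,\theta(j+1,N),\qquad n\le j<N.
\end{equation}

\subsection{General interactions}

\begin{theorem}\label{thm:plane}
Let $U$ be a finite-range interaction on $\Z^2$. If some Gibbs measure $\mu$ satisfies the GEMB, then for all $1\le n\le N$,
\begin{equation}\label{quasi}
\theta(n,N)\le C\exp\big(-\gamma(\log^2N-\log^2n)\big).
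\end{equation}
In particular, $\mu$ is the only Gibbs measure, translation invariant or not. Moreover, two local functions at distance $r$ have covariance $O(e^{-\gamma\log^2r})$.
\end{theorem}

Fix $N$ and $\zeta$. Regard $\nu=\mu_{B_N}^\zeta$ as a measure on $\Omega$, and write
\[
W_j=W_{A_j}(\nu,\mu),\qquad T_j=\|\nu-\mu\|_{B_j}.
\]
We need two inequalities. The first combines an energy estimate with the transport form of Gaussian concentration \cite{marton,bg}. It bounds the discrepancies on many shells by those on one enclosing shell. The second converts a bound on $W_j$ into a decrease of total variation.

\begin{lemma}\label{lem:shell}
If $\mu$ satisfies GEMB$(c)$, then for $0\le n\le j\le N$,
\begin{equation}\label{flux}
\sum_{i=n}^{j-1}\frac{W_i^2}{|A_i|}\le4cK\,W_j.
\end{equation}
If $T_j>0$, then also
\begin{equation}\label{kill}
T_j\le T_{j+1}\big(1-e^{-KW_j/T_j}\big).
\end{equation}
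\end{lemma}

\begin{proof}
Let $(\eta,\eta')$ be the coupling \eqref{both} of $\nu$ and $\mu$ on $A_j$, and $D$ its number of discrepancies. Since $j\le N$, the marginals of $\nu$ and $\mu$ on $B_j$ are $\E\,\mu_{B_j}^\eta$ and $\E\,\mu_{B_j}^{\eta'}$. Joint convexity of relative entropy and \eqref{energy} give
\begin{equation}\label{entropy}
H_{B_j}(\nu|\mu)\le K\,\E D=KW_j.
\end{equation}

For $n\le i<j$, choose a $1$-Lipschitz function $f_i$ of the spins in $A_i$ with $\nu(f_i)-\mu(f_i)=W_i$. Put $f=\sum_i\lambda_if_i$, where $\lambda_i=W_i/(2c|A_i|)$. The shells are disjoint and contained in $B_j$. By the entropy inequality and the GEMB,
\[
\sum_i\lambda_iW_i=\nu(f)-\mu(f)
\le H_{B_j}(\nu|\mu)+\log\mu(e^{\bar f})
\le H_{B_j}(\nu|\mu)+c\sum_i\lambda_i^2|A_i|.
\]
Substituting the values of $\lambda_i$ and using \eqref{entropy} proves \eqref{flux}.

By \eqref{energy}, we also have $\|\mu_{B_j}^\eta-\mu_{B_j}^{\eta'}\|_{B_j}\le1-e^{-KD}$. Put $p=\mathbb P(D>0)=\|\nu-\mu\|_{A_j}$. Then $T_j\le p\le T_{j+1}$. Jensen's inequality, conditionally on $D>0$, gives
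\[
T_j\le\E\big(1-e^{-KD}\big)\le p\big(1-e^{-KW_j/p}\big)\le T_{j+1}\big(1-e^{-KW_j/T_j}\big).\qedhere
\]
\end{proof}

We now show that an annulus of radius $n$ and width of order $n/\log n$ screens off the boundary condition. The treatment of \eqref{flux} is modeled on the entropy argument of Holley and Stroock \cite{hs} for stationary measures in two dimensions.

\begin{lemma}\label{lem:annulus}
If $\mu$ satisfies the GEMB, there are $C_0$ and $n_0$ such that $\theta(n,n+2m)\le1/2$ for all $n\ge n_0$, where $m=\lceil C_0n/\log n\rceil$.
\end{lemma}

\begin{proof}
For the moment let $1\le m\le n$ be arbitrary, and take $N=n+2m$. For $n\le j\le N$ we have $W_j\le|A_j|\le a$, where $a=32R^2n$. Put $b=4cKa$ and $\Sigma_j=\sum_{i=n}^{j-1}W_i^2$. By \eqref{flux}, $\Sigma_j\le bW_j$.

Suppose that $\Sigma_{n+m}>0$. For $n+m\le j<N$,
\[
\frac1{\Sigma_j}-\frac1{\Sigma_{j+1}}
=\frac{W_j^2}{\Sigma_j(\Sigma_j+W_j^2)}
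\ge\frac1{b(b+W_j)}\ge\frac1{b(a+b)}.
\]
Summing these $m$ inequalities gives
\[
\Sigma_{n+m}\le\frac{b(a+b)}m\le\frac{Cn^2}m.
\]
This bound is trivial if $\Sigma_{n+m}=0$. Hence at least $m/2$ of the indices $i\in[n,n+m)$ satisfy $4KW_i\le C_1n/m$, where $C_1$ depends only on $c$, $K$ and $R$.

Now suppose that $T_n\ge1/4$. The sequence $T_j$ is non-decreasing and bounded by one. Applying \eqref{kill} at the indices just found, we get
\[
\frac14\le T_n\le\big(1-e^{-C_1n/m}\big)^{m/2}.
\]
Choose $m=\lceil2C_1n/\log n\rceil$, which is at most $n$ for large $n$. The right side is then at most $\exp(-m/(2\sqrt n))$, which tends to zero. So $T_n<1/4$ for all large $n$, uniformly in $\zeta$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Start from $n_1=\max(n,n_0)$, and define
\[
n_{k+1}=n_k+2\lceil C_0n_k/\log n_k\rceil+1.
\]
By Lemma \ref{lem:annulus} and \eqref{submult}, $\theta(n,N)\le2^{-k}$ whenever $n_{k+1}\le N$. The increments $\log^2n_{k+1}-\log^2n_k$ are bounded by a constant, which proves \eqref{quasi}. On $B_N$, every Gibbs measure is a mixture of the measures $\mu_{B_N}^\zeta$. Letting $N\to\infty$ gives uniqueness, and conditioning outside $B_N$ gives the covariance bound.
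\end{proof}

\subsection{Planar ferromagnets}

For a ferromagnet, the influence of the boundary is measured by
\[
\epsilon(n)=\mu_{B_n}^{\mathbf 1}(\si_0)-\mu_{B_n}^{\mathbf 0}(\si_0),
\]
which is non-increasing in $n$.

\begin{theorem}\label{thm:main}
Let $U$ be a finite-range ferromagnetic interaction on $\Z^2$, and $h\in\R$. The following are equivalent.
\begin{itemize}
\item[a)] $P(h+s)+P(h-s)-2P(h)=O(s^2)$ as $s\to0$.
\item[b)] Some Gibbs measure satisfies the GEMB.
\item[c)] There are $C,\gamma>0$ such that $\epsilon(n)\le Ce^{-\gamma n}$ for all $n$.
\item[d)] There is a unique Gibbs measure $\mu$, and there is $\gamma>0$ such that $\|S_tf-\mu(f)\|_\infty\le C_fe^{-\gamma t}$ for every local $f$ and all $t\ge0$.
\item[e)] Some Gibbs measure satisfies the log-Sobolev inequality.
\end{itemize}
The set of fields $h$ for which these properties hold is open, and its complement has Lebesgue measure zero.
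\end{theorem}

We use two published results. Martinelli and Olivieri \cite[Theorem 3.1]{mo1} prove that c) and d) are equivalent for finite-range ferromagnets. The second result concerns \emph{weak mixing}, which is the bound
\begin{equation}\label{wm}
\big\|\mu_\la^\zeta-\mu_\la^{\zeta'}\big\|_\Delta\le C\sum_{x\in\Delta}e^{-\gamma\operatorname{dist}(x,\la^c)}
\end{equation}
for all finite $\Delta\subset\la$ and all $\zeta,\zeta'$. Martinelli, Olivieri and Schonmann \cite{mos} prove that, for finite-range interactions on $\Z^2$, weak mixing implies strong mixing on unions of sufficiently large squares. By \cite{mo2}, the infinite-volume Gibbs measure then satisfies the log-Sobolev inequality.

\begin{proof}
Corollary \ref{cor:criterion} shows that a) and b) are equivalent.

To pass from b) to c), we use the usual finite-size criterion. Couple $\mu_{B_{2n+1}}^{\mathbf 1}$ and $\mu_{B_{2n+1}}^{\mathbf 0}$ monotonically. For $x\in A_n$ we have $x+B_n\subset B_{2n+1}$, so the probability of a discrepancy at $x$ is at most $\epsilon(n)$. Condition both copies on $A_n$. The conditional means of $\si_0$ agree if there is no discrepancy on $A_n$, and otherwise differ by at most $\epsilon(n)$. Thus
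\[
\epsilon(2n+1)\le|A_n|\,\epsilon(n)^2.
\]
With $u(n)=16R^2(n+1)\epsilon(n)$, this implies $u(2n+1)\le u(n)^2$. Iterating, and using the monotonicity of $\epsilon$, we find that
\begin{equation}\label{finite}
\text{c) holds if and only if } u(n)<1\text{ for some }n.
\end{equation}
Under b), Theorem \ref{thm:plane} gives $\epsilon(n)\le\theta(1,n)\le Ce^{-\gamma\log^2n}$. Hence $u(n)\to0$, and c) follows.

Properties c) and d) are equivalent by \cite{mo1}. Monotone coupling and a union bound show that c) implies \eqref{wm}, and hence e). Herbst's argument shows that e) implies b).

Finally, each $u(n)$ is continuous in $h$, so \eqref{finite} defines an open set. Its complement is null by Corollary \ref{cor:criterion}.
\end{proof}

\begin{remark}
A planar finite-range ferromagnet thus has no interval of critical fields. At every field where exponential decay fails, $Q(s)/s^2$ is unbounded as $s\to0$.
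\end{remark}

As a consequence, the time-dependent Gaussian bound obtained in \cite{ccr} under Dobrushin's condition holds whenever the static bound does.

\begin{corollary}
If the Gibbs measure $\mu$ of a planar finite-range ferromagnet satisfies the GEMB, then for all local $f$ and $t\ge0$,
\[
\mu\big(e^{S_tf-\mu(f)}\big)\le\exp\big(Ce^{-\gamma t}\|\delta f\|_2^2\big).
\]
\end{corollary}

\begin{proof}
Start the monotone coupling with a single discrepancy at the origin. Let $\psi_t(x)$ be the supremum, over initial configurations, of the probability of a discrepancy at $x$ at time $t$. By d) and monotonicity, $\psi_t(x)\le Ce^{-\gamma t}$. Finite speed of propagation gives $\psi_t(x)\le e^{vt-|x|}$ for some $v$. Together these imply $\|\psi_t\|_1\le Ce^{-\gamma' t}$.

As in \cite{ccr}, $\delta_y(S_tf)\le\sum_x\psi_t(x-y)\delta_xf$. Young's inequality gives $\|\delta(S_tf)\|_2\le\|\psi_t\|_1\|\delta f\|_2$. Apply the GEMB to $S_tf$, which is a uniform limit of local functions with no larger variations.
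\end{proof}

\section{The Poincar\'e inequality for long-range chains}\label{sec:line}

Let $d=1$, and define the tail of the interaction by
\[
t(m)=\sum_{A\ni0,\ \diam A\ge m}|A|\,\|U_A\|_\infty,\qquad m\ge1.
\]
We assume that $t$ is square-summable, a condition analogous to that of Johansson and \"Oberg \cite{jo} for $g$-measures. It allows phase transitions. The interaction need not be ferromagnetic.

\begin{theorem}\label{thm:line}
Assume that $\sum_mt(m)^2<\infty$. If a translation-invariant Gibbs measure $\mu$ satisfies the GEMB, then it is the only Gibbs measure and it satisfies the Poincar\'e inequality.
\end{theorem}

The proof is a block coupling in the manner of Dobrushin and Shlosman \cite{ds}. Gaussian concentration supplies the contraction.

\begin{proof}
\emph{Step 1: boundary conditions have bounded densities.}
Let $B$ be a finite interval and $d_x=\operatorname{dist}(x,B^c)$. As $\zeta$ varies, $\log(\mu_B^\zeta(\si^x)/\mu_B^\zeta(\si))$ varies by at most $4t(d_x)$. The marginal of $\mu$ on $B$ is a mixture of the measures $\mu_B^\zeta$, so its corresponding ratio lies between the extreme ones.

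Let $e^\Phi$ be the density of $\mu_B^\zeta$ with respect to this marginal. We have shown that $\delta_x\Phi\le4t(d_x)$, so $\|\delta\Phi\|_2^2\le32\sum_mt(m)^2$. Also $\mu(\Phi)\le0$, by Jensen's inequality. The GEMB gives
\begin{equation}\label{density}
\mu(e^{2\Phi})\le C,
\end{equation}
uniformly in $B$ and $\zeta$. By the Cauchy--Schwarz inequality, every $1$-Lipschitz function $f$ of the spins in $B$ satisfies
\begin{equation}\label{rootw}
\mu_B^\zeta\big(|f-\mu(f)|\big)\le C\sqrt{|B|}.
\end{equation}

\emph{Step 2: contraction.}
For $y\notin B$, let $J(y,B)$ be the sum of $\|U_A\|_\infty$ over the sets $A$ that contain $y$ and meet $B$. Flipping $\zeta_y$ multiplies $\mu_B^\zeta$ by a density that differs from one by at most $CJ(y,B)$. By \eqref{rootw},
\begin{equation}\label{response}
W_B\big(\mu_B^{\zeta^y},\mu_B^\zeta\big)\le CJ(y,B)\sqrt{|B|}.
\end{equation}
For $B=\{1,\dots,w\}$, square-summability gives
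\begin{equation}\label{sumJ}
\sum_{y\notin B}J(y,B)\le\sum_{x\in B}t(d_x)\le2\sum_{m\le w}t(m)=o(\sqrt w).
\end{equation}

Fix a finite interval $\la$ and a boundary condition $\xi$. Index the blocks $(B+z)\cap\la$ by the $n$ values of $z$ for which they are non-empty. Let $\Pi$ be the Markov operator that resamples a uniformly chosen block. It is reversible for $\mu_\la^\xi$.

A discrepancy at $y\in\la$ is removed by the $w$ blocks that contain $y$. By \eqref{response}, \eqref{sumJ} and translation invariance, the expected numbers of discrepancies created by the other blocks sum to $o(w)$. Fix $w$ so large that this sum is at most $w/2$. Then
\[
\max_y\delta_y(\Pi f)\le\Big(1-\frac w{2n}\Big)\max_y\delta_yf.
\]
Applied to non-constant eigenfunctions, this shows that $\Pi$ has spectral gap at least $w/(2n)$.

On a block of at most $w$ sites, every conditional Gibbs measure is comparable to the uniform measure, with constants depending only on $w$, $U$ and $h$. It therefore satisfies a Poincar\'e inequality with such a constant. We conclude that
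\begin{equation}\label{unifP}
\var_{\mu_\la^\xi}(f)\le C\sum_{x\in\la}\mu_\la^\xi\big((\nabla_xf)^2\big),
\end{equation}
uniformly in $\la$ and $\xi$.

\emph{Step 3: infinite volume.}
By \eqref{density}, every Gibbs measure $\nu$ satisfies $\nu(E)\le C\mu(E)^{1/2}$ for local events $E$, and hence for all Borel events. If $E$ is a tail event with $\mu(E)>0$, then $\mu(\cdot|E)$ is a Gibbs measure \cite[Theorem 7.7]{geo}. Consequently $\mu(E)\ge C^{-2}$.

The tail $\si$-field thus has finitely many atoms modulo $\mu$, and some power of the shift fixes each of them. On the other hand, the GEMB makes $\mu$ ergodic under every power of the shift, since an average of $n$ translates of a local function has variance $O(1/n)$. So the tail is trivial. Any Gibbs measure $\nu$ is absolutely continuous with respect to $\mu$, and therefore has a tail-measurable density. Hence $\nu=\mu$.

Finally, integrate \eqref{unifP} against $\mu(d\xi)$ and let $\la\uparrow\Z$. By tail triviality, the left side converges to $\var_\mu(f)$.
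\end{proof}

Combining this with Corollary \ref{cor:criterion} gives the following.

\begin{corollary}
A ferromagnet on $\Z$ with square-summable tails satisfies the Poincar\'e inequality at every field with $\chi(h)<\infty$, and so at almost every field. At such fields the Glauber dynamics relaxes exponentially in $L^2(\mu)$.
\end{corollary}

\begin{remark}
For the long-range Ising chain,
\[
U_{\{x,y\}}(\si)=-\beta\,\frac{(2\si_x-1)(2\si_y-1)}{|x-y|^\kappa},\qquad\beta>0,
\]
the tail $t(m)$ is of order $m^{1-\kappa}$, and is square-summable when $\kappa>3/2$. By the GHS inequality \cite{ghs}, $P'$ is concave on $(0,\infty)$. Together with spin-flip symmetry, this gives $\chi(h)<\infty$ for $h\ne0$. So the Poincar\'e inequality holds for all $\beta$ and all $h\ne0$. This includes the low-temperature region for $3/2<\kappa\le2$, where the zero-field susceptibility criterion of \cite{bd} does not apply.
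\end{remark}

\section{Ferromagnets in higher dimensions}\label{sec:high}

For $d\ge3$, the analogue of \eqref{flux} allows of order $n^{d-2}$ discrepancies on a shell, which is too many for \eqref{kill}. A coupling nevertheless succeeds if the field is allowed to move slightly.

\begin{theorem}\label{thm:high}
Let $U$ be a finite-range ferromagnetic interaction on $\Zd$, and let $h<h'$. There is $t_0>0$ such that, for every increasing local $f$ and all $t\ge0$,
\[
S_t^hf(\mathbf 1)\le S_t^{h'}f(\mathbf 0)+2^{-\lfloor t/t_0\rfloor}\|\delta f\|_1.
\]
\end{theorem}

Integrating boundary influence over the field is a classical device; see, for example, \cite{aw}. Here we draw a fresh field at each stage of the coupling, so that the integrated bound can be iterated. We also use the censoring inequality of Peres and Winkler \cite{pw}. For a ferromagnet started from $\mathbf 1$, omitting updates according to a schedule independent of the spins makes the law stochastically larger. From $\mathbf 0$, it makes the law smaller. This passes to infinite volume by finite speed of propagation.

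\begin{proof}
Let $B=\{1,\dots,w\}^d$. There are $v=(w+2R)^d-w^d$ sites outside $B$ within distance $R$ of it. Write $\mu_B^{\eta,s}$ for the Gibbs measure in $B$ in the field $s$. Suppose that $\eta\ge\eta'$ differ at $N$ of these $v$ sites. The derivative of $\log Z_B^\eta$ in $s$ is $\mu_B^{\eta,s}(M_B)$, so \eqref{energy} gives
\begin{equation}\label{average}
\int_h^{h'}\big(\mu_B^{\eta,s}(M_B)-\mu_B^{\eta',s}(M_B)\big)\,ds\le KN.
\end{equation}
Choose $w$ so large that
\[
v+\frac{Kv}{h'-h}+\frac18(w+2R)^d\le\frac12(w+R)^d.
\]
Then choose $t_0$ so that the dynamics in $B$, run for time $t_0$, brings the mean of $M_B$ within $1/16$ of its equilibrium value. This can be done uniformly in the initial configuration, the boundary condition and $s\in[h,h']$.

We evolve two copies $X_k\ge Y_k$ in rounds, starting from $X_0=\mathbf 1$ and $Y_0=\mathbf 0$. In each round, independently of the past, choose $s$ uniformly in $[h,h']$ and choose a uniform translate of the family of blocks $B+(w+R)\Zd$. Freeze the spins outside the blocks. Inside them, run both copies for time $t_0$ in the field $s$, using the monotone coupling. Distinct blocks do not interact.

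The law of $(X_k,Y_k)$ is translation invariant. Let $p_k$ be the probability of a discrepancy at a given site. Consider a block that has $N'$ discrepancies inside it and $N$ among its $v$ boundary sites. If $N+N'=0$, no discrepancy appears. Otherwise, monotonicity and \eqref{average} bound the expected number of discrepancies in the block after the round by $KN/(h'-h)+1/8$. In both cases this number is at most
\[
\frac{KN}{h'-h}+\frac{N+N'}8.
\]
A period cell contains one block and at most $v$ frozen sites. Therefore
\[
(w+R)^dp_{k+1}\le\Big(v+\frac{Kv}{h'-h}+\frac18(w+2R)^d\Big)p_k,
\]
and so $p_k\le2^{-k}$.

Take $k=\lfloor t/t_0\rfloor$. Censoring and monotonicity in the field give
\[
S_t^hf(\mathbf 1)\le\E f(X_k),\qquad \E f(Y_k)\le S_t^{h'}f(\mathbf 0).
\]
Since $\E f(X_k)-\E f(Y_k)\le p_k\|\delta f\|_1$, the theorem follows.
\end{proof}

\begin{corollary}
Under the same assumption on $U$, for every $h$ and $s>0$ there is $\gamma>0$ such that, for all increasing local $f$, all $\si$ and all $t\ge0$,
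\[
\mu_{h-s}^+(f)-2e^{-\gamma t}\|\delta f\|_1\le S_t^hf(\si)\le\mu_{h+s}^-(f)+2e^{-\gamma t}\|\delta f\|_1.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:high} to the pairs $(h-s,h)$ and $(h,h+s)$. Then use
\[
S_t^hf(\mathbf 0)\le S_t^hf(\si)\le S_t^hf(\mathbf 1),
\]
together with $S_t^{h-s}f(\mathbf 1)\ge\mu_{h-s}^+(f)$ and $S_t^{h+s}f(\mathbf 0)\le\mu_{h+s}^-(f)$.
\end{proof}

\end{document}
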